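\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}
\title[A short proof of the NLS approximation]
{A short justification of the NLS approximation\\ for the ion Euler-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Pu proved that wave packets of amplitude $\eps$ in the one-dimensional ion Euler-Poisson system follow the nonlinear Schr\"odinger (NLS) equation for times of order $\eps^{-2}$. We give a short, self-contained proof of their theorem. After a fixed multiple of the conserved density $(n-1)v$ is added to the unknowns, the quadratic terms in the equation for the antiderivative of the error vanish at every resonance. In the unknowns $(\ln n,v)$ the only quasilinear term is a scalar transport, which need not be removed. One elementary normal form lemma, applied twice, then closes the estimates. No frequency splitting of the error, $\eps$-dependent weight, cubic normal form or modified energy is needed.
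\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The envelope of a weakly nonlinear wave packet in a dispersive medium is expected to obey the nonlinear Schr\"odinger (NLS) equation. Formal derivations go back to Zakharov \cite{Z} for water waves and to Shimizu and Ichikawa \cite{SI} for ion oscillations in a plasma. This paper concerns the ion Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\partial_tn+\partial_x(nv)=0,\\
\partial_tv+v\partial_xv=-\partial_x\ln n-\partial_x\phi,\\
\partial_x^2\phi=e^{\phi}-n,
\end{cases}
\qquad (x,t)\in\R\times\R^+,
\end{equation}
for the ion density $n=1+\rho$, the ion velocity $v$ and the electric potential $\phi$. Its linear waves have frequencies $\pm\omega(k)$, where
\begin{equation}\label{disp}
\omega(k)=kq(k),\qquad q(k)=\sqrt{\frac{2+k^2}{1+k^2}}.
\end{equation}
Given $k_0\neq0$, put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$ and $\varphi=(1,q(k_0))^T$. A right-moving wave packet has the form $(\rho,v)^T\approx\eps\Psi_{NLS}$, with
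\begin{equation}\label{packet}
\eps\Psi_{NLS}=\eps A(X,T)E\varphi+\cc,\qquad
X=\eps(x-c_gt),\quad T=\eps^2t,\quad E=e^{i(k_0x-\omega_0t)}.
\end{equation}
The formal expansion in $\eps$, which is carried out in Section 2, leads to
\begin{equation}\label{NLS}
\partial_TA=i\nu_1\partial_X^2A+i\nu_2|A|^2A,\qquad
\nu_1=\tfrac12\omega''(k_0),\quad \nu_2=\nu_2(k_0)\in\R.
\end{equation}

Small solutions of the ion system have been studied in other regimes as well; see \cite{GP11} for global solutions in three dimensions and \cite{GP14} for the KdV limit. The NLS approximation was justified by Liu and Pu \cite{LP}. It was later extended to counter-propagating packets \cite{LLP} and to the non-isentropic system \cite{LP25}.

For equations without quadratic terms, the NLS approximation follows from Gronwall's inequality \cite{KSM}. Nonresonant semilinear quadratic terms can be removed by a normal form transformation \cite{Sh,Ka}. A resonance at wave number zero is usually treated by rescaling the error with an $\eps$-dependent Fourier weight and performing a second, cubic normal form \cite{S98,SW,DSW}. Quasilinear terms are usually treated by building the normal form into a modified energy \cite{HITW,D17,DH,H}. For deep water waves see \cite{TW,IT}. The system \eqref{EP} presents three obstacles at once:
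\begin{enumerate}
\item quadratic terms, which enter the error equation at order $\eps$, whereas the time interval has length $\eps^{-2}$;
\item resonances at the wave numbers $0$ and $\pm k_0$;
\item a loss of derivatives when the quasilinear terms are transformed away.
\end{enumerate}
Accordingly, the proof in \cite{LP} weights the error, splits it into low and high frequencies, transforms the low part twice, and estimates the high part with an energy that is modified twice. The papers \cite{LLP,LP25} follow the same plan.

Our proof rests on two observations. First, $\rho v$ satisfies an exact conservation law. We can therefore replace $(\rho,v)^T$ by $(\rho,v)^T+\gamma\rho v$, with $\gamma\in\R^2$, without losing the conservation form, and we can choose $\gamma$ so that the packet drives no mean flow at order $\eps^2$. The antiderivative of the error then solves an equation in which all resonances are trivial. Second, in the unknowns $(\ln n,v)$ the quasilinear part of \eqref{EP} is just $v\partial_x$. We keep the skew-symmetric operator $v\partial_x+\frac12\partial_xv$ in the equation and remove only terms of order zero, so no derivative is lost.

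Several ingredients are borrowed. The vanishing of interaction coefficients at resonances is the transparency condition of geometric optics \cite{JMR,C}. The identity behind the choice of $\gamma$ is the classical fact that wave momentum travels at the group velocity \cite{W}. Schneider \cite{S11} simplified the corresponding problem for the KdV equation by a different change of unknown, the Miura transformation. Normal forms that leave the transport term in place are familiar from paradifferential calculus \cite{AD,T}. Truncating the ansatz in Fourier space and freezing symbols at the carrier wave number are standard devices \cite{SW,DSW,LP}. What seems to be new is the use of the conserved density, together with the antiderivative, to make the resonances trivial. Apart from textbook facts and local existence for symmetric hyperbolic systems, everything we use is proved below.

The result is the main theorem of \cite{LP}.

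\begin{theorem}\label{main}
Let $s_A\ge6$, $k_0\ne0$ and $C_1,T_0>0$. There are $C_2,\eps_0>0$ with the following property. If $A\in C([0,T_0];H^{s_A}(\R,\mathbb C))$ solves \eqref{NLS} and $\sup_{T\in[0,T_0]}\|A(\cdot,T)\|_{H^{s_A}}\le C_1$, then for each $\eps\in(0,\eps_0)$ the system \eqref{EP} has a solution with $(n-1,v)\in C([0,T_0/\eps^2];H^{s_A}(\R,\R))^2$ and
\[
\sup_{t\in[0,T_0/\eps^2]}
\Big\|\begin{pmatrix}n-1\\ v\end{pmatrix}-\eps\Psi_{NLS}(\cdot,t)\Big\|_{H^{s_A}}\le C_2\eps^{3/2}.
\]
\end{theorem}

\begin{remark}
In \cite{LP} the vector $\varphi$ is printed as $(1,-q(k_0))^T$. For the phase in \eqref{packet}, the linearized continuity equation forces $v=q(k_0)\rho$, which is also the sign used in \cite{LLP}. The vector $(1,-q(k_0))^T$ belongs to left-moving packets. The theorem for those follows from the symmetry $(x,v)\mapsto(-x,-v)$.
\end{remark}

\begin{remark}
The exponent $s_A$ need not be an integer. Since $(k_0,A)$ and $(-k_0,\overline A)$ describe the same packet, we assume from now on that $k_0>0$.
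\end{remark}

Section 2 introduces the new unknown and constructs an approximate solution. Section 3 derives two equations for the error. Section 4 contains the normal form lemma, and Section 5 applies it to prove Theorem \ref{main}.

\textbf{Notation}. We write $D=-i\partial_x$, $\langle k\rangle=(1+k^2)^{1/2}$, $K=(1-\partial_x^2)^{-1}$ and $e_+=(1,0)^T$. The components of diagonalized unknowns are labelled $+$ and $-$. The class $\Sigma^m$ consists of the smooth scalar or matrix symbols with $|a^{(l)}(k)|\le C_l\langle k\rangle^{m-l}$ for all $l\geq0$. The statement ``$f=\Oh(\delta)$ in $H^s$'' means $\|f\|_{H^s}\lesssim\delta$ at each time, and likewise for other spaces. Implicit constants depend only on $k_0,C_1,T_0$, the Sobolev indices and the fixed symbols and maps involved. The parameter $\eps$ is small in terms of the same data.

\section{\textbf{Derivation of the NLS equation and bounds for the residual}}

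Let $c=q(k_0)=\omega_0/k_0$. The function $q$ decreases strictly from $\sqrt2$ to $1$ on $[0,\infty)$, and $q\omega'=1+(1+k^2)^{-2}$. Hence
\begin{equation}\label{speeds}
\omega'>0,\qquad 0<c_g<c,\qquad 1<c<\sqrt2,\qquad cc_g=1+(1+k_0^2)^{-2}.
\end{equation}

\emph{A class of nonlinear maps.} A packet has size $\eps$ pointwise but size $\eps^{1/2}$ in $L^2$. We therefore measure coefficients in the space $\X^s$, $s\ge1$, with norm
\[
\|f\|_{\X^s}=\inf_{f=f_1+f_2}\big(\|\langle k\rangle^s\widehat f_1\|_{L^1}+\|f_2\|_{H^s}\big).
\]
By Young's inequality and the algebra property of $H^s$, the space $\X^s$ is a Banach algebra containing $H^s$, and $\|fg\|_{H^s}\lesssim\|f\|_{\X^s}\|g\|_{H^s}$. Multipliers with symbols in $\Sigma^0$ are bounded on both spaces.

\begin{definition}
A map $G$ with $G(0)=0$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] For each $s\ge1$, $G$ is analytic near $0$ in $\X^s$, and $u\mapsto G'(u)$ is analytic there with values in $\mathcal L(H^s)$.
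\item[(b)] The Taylor term $G_m$ of degree $m$ is a finite sum of expressions built from $m$ components of $u$ by products and multipliers in $\Sigma^0$.
\end{enumerate}
We call $G$ \emph{quadratic} if $G_1=0$, and we regard $G_2$ as a symmetric bilinear map.
\end{definition}

Multipliers in $\Sigma^0$ and pointwise analytic functions vanishing at $0$ are admissible. So are sums, products and compositions of admissible maps, by the product and chain rules. If $G$ is admissible and $G_1=I$, then its local inverse is admissible. Indeed, the inverse is analytic, its Taylor terms are obtained recursively from those of $G$, and its derivative is given by a Neumann series converging in $\mathcal L(H^s)$. For a quadratic map, (a) gives
\begin{equation}\label{tame}
\|G(u)\|_{\X^s}\lesssim\|u\|_{\X^s}^2,\qquad
\|G(u)-G(\tilde u)\|_{H^s}\lesssim\big(\|u\|_{\X^s}+\|\tilde u\|_{\X^s}\big)\|u-\tilde u\|_{H^s}.
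\end{equation}
The Poisson equation reads $\phi+K(e^\phi-1-\phi)=K\rho$. Thus $\phi$ is an admissible function of $\rho$. So is $\partial_x\phi$, because the symbol of $\partial_xK$ lies in $\Sigma^0$.

\emph{Two forms of the system.} With $U=(\rho,v)^T$, the system \eqref{EP} is
\[
\partial_tU+\partial_xF(U)=0,\qquad F(U)=\big(v+\rho v,\ \tfrac12v^2+\ln(1+\rho)+\phi\big)^T.
\]
The linear part of $F$ is $M(D)$, where
\[
M=\begin{pmatrix}0&1\\q^2&0\end{pmatrix}=SQS^{-1},\qquad
S=\begin{pmatrix}1&1\\q&-q\end{pmatrix},\qquad
Q=\begin{pmatrix}q&0\\0&-q\end{pmatrix}.
\]
Note that $S,S^{-1}\in\Sigma^0$ and $S(\pm k_0)e_+=\varphi$. Let $\Lambda=-\partial_xQ(D)$, with symbol $\Lambda(k)=\operatorname{diag}(-i\omega(k),i\omega(k))$. Define the quadratic map
\[
\Pi(U)=(\tfrac12+\rho)v^2+\big(\rho-\ln(1+\rho)\big)+(e^\phi-1-\phi)-\tfrac12(\partial_x\phi)^2.
\]
Using only the Poisson equation, one checks that
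\begin{equation}\label{momentum}
\partial_t(\rho v)+\partial_x\Pi(U)=(v,\rho)\big(\partial_tU+\partial_xF(U)\big).
\end{equation}
The matrix $M(0)$ has eigenvalues $\pm\sqrt2\neq c_g$, so we may set
\begin{equation}\label{u}
u=S(D)^{-1}(U+\gamma\rho v),\qquad \gamma=(M(0)-c_g)^{-1}\big(1,\tfrac12(c-c_g)\big)^T.
\end{equation}

\begin{lemma}\label{Lnull}
For small solutions, \eqref{EP} is equivalent to
\begin{equation}\label{cons}
\partial_tu=\Lambda u-\partial_xG(u),
\end{equation}
where $G$ is admissible and quadratic, its Taylor terms have real symbols, and
\begin{equation}\label{null}
G_2\big(e_+e^{ik_0x},e_+e^{-ik_0x}\big)=0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{momentum}, equation \eqref{cons} holds with
\[
S(D)G(u)=F(U)-M(D)U+\gamma\Pi(U)-M(D)\gamma\rho v.
\]
This map preserves real functions and commutes with $x\mapsto-x$, so its symbols are real. The quadratic parts of $F$ and $\Pi$ are
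\[
\big(\rho v,\ \tfrac12(v^2-\rho^2-K(K\rho)^2)\big)^T
\quad\text{and}\quad
\tfrac12\big(v^2+\rho^2+(K\rho)^2-(\partial_xK\rho)^2\big).
\]
Take $U=2\varphi\cos k_0x$. By \eqref{speeds}, their mean values are $(2c,\,c^2-cc_g)^T$ and $2cc_g$, while $\rho v$ has mean $2c$. Twice the left side of \eqref{null}, multiplied by $S(0)$, is therefore
\[
(2c,\,c^2-cc_g)^T-2c\,(M(0)-c_g)\gamma=0.\qedhere
\]
\end{proof}

For the second form let $\sigma=\ln n$ and $V=(\sigma,v)^T$. Then \eqref{EP} becomes
\begin{equation}\label{transport}
\partial_tV+v\partial_xV+\partial_xM(D)V=N(V),
\end{equation}
where
\[
N(V)=-(0,1)^T\partial_xK\big[(e^\sigma-1-\sigma)-(e^\phi-1-\phi)\big]
\]
is admissible and quadratic. Both $U-S(D)u$ and $V-S(D)u$ are admissible quadratic functions of $u$. Since \eqref{momentum} holds for arbitrary functions, a residual $h$ in \eqref{cons} corresponds to the residual $P(V)S(D)h$ in \eqref{transport}. Here $P$ is a pointwise analytic matrix function with $P(0)=I$.

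\emph{Profiles.} Besides $A$ we need one more amplitude $B$, which will be bounded in $C([0,T_0];H^3)$. Give $\partial_X^lA$ the \emph{weight} $l+1$ and $\partial_X^lB$ the weight $l+2$, and give both the \emph{charge} $1$. Their conjugates have the same weights and charge $-1$. Weights and charges add in products. A \emph{profile of weight $m$} is a finite sum $f=\sum_jf_jE^j$, where $f_j$ is a linear combination of monomials of weight $m$ and charge $j$.

The equations for $A$ and $B$ will express $\partial_TA$ and $\partial_TB$ as polynomials of charge $1$ and weights $3$ and $4$. Thus $\partial_X$ raises the weight by one and $\partial_T$ raises it by two. For $m\le6$, the coefficients $f_j$ are bounded in $C([0,T_0];H^{5-m})$. For $m=6$ the coefficient $f_0$ is even bounded in $L^2$, since each of its monomials has at least two factors.

Let $\chi$ be the indicator function of $[-k_0/2,k_0/2]$. We turn a profile into a function of $(x,t)$ by
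\[
\J f=\sum_j\big(\chi(\eps D_X)f_j\big)\big(\eps(x-c_gt),\eps^2t\big)\,e^{ij(k_0x-\omega_0t)}.
\]
Its Fourier support lies in a bounded set independent of $\eps$. Hence, for every $s\geq1$,
\begin{equation}\label{J}
\|\J f\|_{\X^s}\lesssim1\quad(m\le4),\qquad
\|\J f\|_{H^s}\lesssim
\begin{cases}\eps^{-1/2}&(m\le5),\\ \eps^{-3/2}&(m=6).\end{cases}
\end{equation}
We write $\psi=\J(AE)$ for the truncated carrier wave.

Let a multiplier $a(D)$ act formally on $f_jE^j$ as the Taylor series of $a(jk_0+\eps D_X)$ in $\eps$. If $u_m$ is a profile of weight $m$, an admissible map then sends $\sum_{m=1}^4\eps^mu_m$ to a formal series $\sum_{m\geq1}\eps^m\Phi_m$, where $\Phi_m$ is a profile of weight $m$.

\begin{lemma}\label{Lexp}
The value of this map at $\J\sum_{m=1}^4\eps^mu_m$ is $\J\sum_{m=1}^4\eps^m\Phi_m+\Oh(\eps^{9/2})$ in $H^s$.
\end{lemma}

\begin{proof}
The argument is $\Oh(\eps)$ in $\X^s$ and $\Oh(\eps^{1/2})$ in $H^s$. By (a), the Taylor remainder of degree five is $\Oh(\eps^{9/2})$ in $H^s$. By (b), it remains to see that multipliers and products respect expansions of the stated form. Errors of size $\eps^{9/2}$ in $H^s$ keep that size under both operations.

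Let $f,g$ be profiles of weights $m,m'\le4$. If $a(D)$ is applied to $\eps^m\J f$ and expanded up to the order $\eps^4$, the remainder in the $j$-th coefficient is bounded in $L^2(dX)$ by $C\eps^m\|(\eps D_X)^{5-m}f_j\|_{L^2}\lesssim\eps^5$. If $m+m'\ge5$, then $\eps^{m+m'}\J f\,\J g=\Oh(\eps^{9/2})$ by \eqref{J}. If $m+m'\le4$, we apply the bound $\|(1-\chi(\eps D_X))f_j\|_{L^2}\lesssim\eps^{5-m}$ to $f$, $g$ and $fg$. It shows that the coefficients of $\eps^{m+m'}(\J f\,\J g-\J(fg))$ are $\Oh(\eps^5)$ in $L^2(dX)$. These remainders have uniformly bounded Fourier support as functions of $x$, so they are $\Oh(\eps^{9/2})$ in $H^s$.
\end{proof}

\begin{lemma}\label{Lapp}
There are real functions $u^a$ and $\Res$ on $\R\times[0,T_0/\eps^2]$ with
\begin{equation}\label{approx}
\partial_tu^a=\Lambda u^a-\partial_xG(u^a)+\partial_x\Res,
\end{equation}
such that for each $s\ge1$ and small $\eps$ we have $u^a\in C^1_tH^s$, $\Res\in C_tH^s$, $\|\Res\|_{H^s}\lesssim\eps^{9/2}$ and
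\begin{equation}\label{close}
\|u^a-\eps(\psi+\overline\psi)e_+\|_{\X^s}\lesssim\eps^2,\qquad
\|u^a-\eps(\psi+\overline\psi)e_+\|_{H^s}\lesssim\eps^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We seek real profiles $u_m=\sum_ju_{m,j}E^j$ of weights $m=1,\dots,4$. Let $\Phi_m$ be the coefficients given by the map $Q(D)+G$. Then $\Phi_{m,j}-Q(jk_0)u_{m,j}$ depends only on $u_1,\dots,u_{m-1}$. The coefficient of $\eps^mE^j$ in \eqref{cons} is
\begin{equation}\label{hier}
ijk_0(\Phi_{m,j}-cu_{m,j})+\partial_X(\Phi_{m-1,j}-c_gu_{m-1,j})+\partial_Tu_{m-2,j}=0.
\end{equation}
We call this equation $(m,j)$ and consider $j\ge0$, since negative $j$ follow by conjugation. Take
\[
u_1=(AE+\cc)e_+,\qquad u_{2,1}^+=B,\qquad u_{3,1}^+=u_{4,1}^+=0.
\]
Then all equations $(1,j)$ and the equation $(2,0)$ hold. For $m=2,3,4$ in turn, we solve $(m,j)$ for $j\ge1$ and also $(m+1,0)$.

\emph{Nonresonant components.} For $j\geq1$, the coefficient of $u_{m,j}^\pm$ in $(m,j)$ is $ijk_0(\pm q(jk_0)-c)$. It vanishes only for $j=1$ and the sign $+$. All other components are therefore determined as polynomials of weight $m$ and charge $j$. In particular, $u_{2,1}^-=0$, and $u_{2,2}$ is a real vector times $A^2$.

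\emph{The resonant component.} The linear terms in the $+$ components of $(m,1)$ are the coefficients of
\[
\big(\eps^2\partial_T+i\omega(k_0+\eps D_X)-i\omega_0-\eps c_g\partial_X\big)(\eps A+\eps^2B).
\]
A nonlinear monomial of charge $1$ has at least three factors. So the equation for $m=2$ holds identically. For $m=3$ the only such monomial is $|A|^2A$. Its coefficient is $ik_0$ times a real number, because $G$ has real symbols. The equation is thus \eqref{NLS}, and this defines $\nu_2$. For $m=4$ we obtain, with constants $\kappa_l$,
\[
\partial_TB=i\nu_1\partial_X^2B+\kappa_1|A|^2B+\kappa_2A^2\overline B
+\kappa_3\partial_X^3A+\kappa_4|A|^2\partial_XA+\kappa_5A^2\partial_X\overline A.
\]
This equation is linear in $B$ over $\R$, and its coefficients and source are bounded in $H^3$ because $s_A\geq6$. By Duhamel's formula and Gronwall's inequality, its solution with $B(0)=0$ is bounded in $C([0,T_0];H^3)$.

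\emph{The mean.} Equation $(m+1,0)$ reads
\[
\partial_X(\Phi_{m,0}-c_gu_{m,0})=-\partial_Tu_{m-1,0}.
\]
Since $Q(0)-c_g$ is invertible, it can be solved for $u_{m,0}$ whenever the right side is the $X$-derivative of a polynomial of weight $m$ and charge $0$. For $m=2$ the right side vanishes, and \eqref{null} gives $u_{2,0}=0$. For $m=3$ it therefore vanishes again. The monomials $\overline AB$ and $A\overline B$ enter $\Phi_{3,0}$ with the coefficient \eqref{null}, so $u_{3,0}$ is a combination of $\overline A\partial_XA$ and its conjugate. The case $m=4$ is then settled by the following consequence of \eqref{NLS}:
\[
\partial_T(\overline A\partial_XA)
=\partial_X\big(\overline A\partial_TA-i\nu_1|\partial_XA|^2-\tfrac i2\nu_2|A|^4\big).
\]

\emph{The residual.} Let $u^\flat=\J\sum_{m=1}^4\eps^mu_m$. By Lemma \ref{Lexp} and \eqref{hier},
\[
\partial_tu^\flat-\Lambda u^\flat+\partial_xG(u^\flat)
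=\eps^5\J\big(\partial_X(\Phi_4-c_gu_4)+\partial_Tu_3\big)+\eps^6\J\partial_Tu_4+\partial_x\Oh(\eps^{9/2}).
\]
The harmonics $j\ne0$ in the first two terms on the right are $\Oh(\eps^{9/2})$ by \eqref{J}. Their Fourier support lies in $|k|\ge k_0/2$, so they have the form $\partial_x\Oh(\eps^{9/2})$. By equation $(5,0)$, all that remains is $h=\eps^6\J\partial_Tu_{4,0}$, which is $\Oh(\eps^{11/2})$ in $H^s$. We cancel it by setting
\[
u^a=u^\flat+\zeta,\qquad \zeta(t)=-\int_0^te^{(t-\tau)\Lambda}h(\tau)\,d\tau=\Oh(\eps^{7/2})\quad\text{in }H^s.
\]
By \eqref{tame}, $G(u^a)-G(u^\flat)=\Oh(\eps^{9/2})$ in $H^s$. This proves \eqref{approx} with the stated bound, and \eqref{close} follows from \eqref{J}.
\end{proof}

\begin{remark}
The usual derivation of \eqref{NLS}, as in \cite{LP}, expands $S(D)^{-1}U$ instead of $u$. The change of unknown \eqref{u} carries that expansion into ours with $B=0$, and it multiplies the residual, which is formally of order $\eps^3$, by $I+\Oh(\eps)$. The solvability conditions at order $\eps^3$ therefore agree, and so do the constants $\nu_2$.
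\end{remark}

\section{\textbf{The basic ideas and the error equations}}

The terms of order $\eps$ in the error equations will have the form $\eps(\psi p(D)f+\cc)$. A normal form can remove such a term if $p$ vanishes at the resonances $k=0$ and $k=-k_0$. In the equation for $u-u^a$, the derivative in front of $G$ takes care of $k=-k_0$, but nothing takes care of $k=0$. For the antiderivative of $u-u^a$, the derivative falls on the unknown and takes care of $k=0$, while \eqref{null} takes care of $k=-k_0$. This will give an $L^2$ bound. The highest derivatives will be bounded by means of \eqref{transport}, where we are free to apply a differential operator whose symbol vanishes at $0$ and $\pm k_0$.

Fix an integer $s\ge s_A$. We first record three estimates.

\begin{lemma}\label{Ltools}
\begin{enumerate}
\item[(i)] For $a\in\Sigma^m$ and $s'\ge0$,
\[
\|a(D)(\psi f)-\psi\,a(D+k_0)f\|_{H^{s'}}\lesssim\eps\|f\|_{H^{s'+m-1}}.
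\]
Moreover, $a(D)\psi-a(k_0)\psi$ and $\partial_t\psi+i\omega_0\psi$ are $\Oh(\eps)$ in every $\X^{s'}$, $s'\geq1$.
\item[(ii)] Let $\Gamma$ be a real admissible quadratic map and $e\in\R^2$. Let $w,\tilde w\in H^s$ be real, and suppose that both are $\eps(\psi+\overline\psi)e+\Oh(\eps^2)$ in $\X^s$. Then, with $f=w-\tilde w$,
\[
\Gamma(w)-\Gamma(\tilde w)=\eps\big(\psi\,g(D)f+\cc\big)+\Oh(\eps^2\|f\|_{H^s})\quad\text{in }H^s.
\]
The matrix $g\in\Sigma^0$ is defined by $2\Gamma_2(e\,e^{ik_0x},z\,e^{ikx})=g(k)z\,e^{i(k+k_0)x}$ for $z\in\mathbb C^2$.
\item[(iii)] For $a\in\Sigma^s$ and scalar $w$, we have $\|[w,a(D)]\partial_xf\|_{L^2}\lesssim\|w\|_{\X^s}\|f\|_{H^s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\widehat\psi$ is supported in $|k-k_0|\le k_0/2$, and $\|(k-k_0)\widehat\psi\|_{L^1}\lesssim\eps$. On this support, $|a(\ell+k)-a(\ell+k_0)|\lesssim|k-k_0|\langle\ell\rangle^{m-1}$. Young's inequality gives the first bound, and the case $\ell=0$ gives the second. Finally, $\partial_t\psi+i\omega_0\psi=\J\big((\eps^2\partial_TA-\eps c_g\partial_XA)E\big)$, and \eqref{J} applies.

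(ii) By (a),
\[
\Gamma(w)-\Gamma(\tilde w)=\int_0^1\Gamma'(\tilde w+\tau f)f\,d\tau
=2\eps\,\Gamma_2\big((\psi+\overline\psi)e,f\big)+\Oh(\eps^2\|f\|_{H^s}).
\]
By (b), $\Gamma_2(\psi e,f)$ is a sum of terms $a_1(D)\big(a_2(D)\psi\cdot a_3(D)f\big)$ with $a_l\in\Sigma^0$. Apply (i) to each of them.

(iii) We have $|a(k)-a(\ell)||\ell|\lesssim\langle k-\ell\rangle\langle\ell\rangle^s+\langle k-\ell\rangle^s\langle\ell\rangle$. Split $w$ as in the definition of $\X^s$, and use Young's inequality together with $\|\langle k\rangle\widehat f\,\|_{L^1}\lesssim\|f\|_{H^2}$.
\end{proof}

The system \eqref{transport} can be written as
\[
\partial_tV+\begin{pmatrix}v&1\\1&v\end{pmatrix}\partial_xV=-(0,1)^T\partial_x\phi.
\]
It is symmetric hyperbolic, and its right side is Lipschitz near $0$ in $H^s$ and in $H^{s-1}$. The standard local theory \cite{Kato} therefore provides $\delta,\tau>0$ such that every datum with $\|V(0)\|_{H^s}\le\delta$ has a unique small solution in $C([0,\tau];H^s)\cap C^1([0,\tau];H^{s-1})$.

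We take the solution with $u(0)=u^a(0)$, and we define $W$ by the linear equation
\begin{equation}\label{Wdef}
\partial_tW=\Lambda W-\big(G(u)-G(u^a)\big)-\Res,\qquad W(0)=0.
\end{equation}
Then $\partial_xW$ and $u-u^a$ solve the same linear Cauchy problem. Hence
\[
u=u^a+\partial_xW,\qquad W\in C_tH^{s+1}.
\]
Put
\[
\eta(t)=\|W(t)\|_{H^{s+1}}+\eps^{5/2}.
\]
Until the end of the proof we work on an interval $[0,t_*]\subset[0,T_0/\eps^2]$ on which the solution exists and
\begin{equation}\label{boot}
\eta(t)\le\eps^2.
\end{equation}
No constant will depend on $t_*$. Let $V^a$ correspond to $u^a$, and let $r=V-V^a$. By \eqref{close}, \eqref{boot}, \eqref{tame} and Lemma \ref{Ltools}(i),
\begin{gather}
u,u^a=\eps(\psi+\overline\psi)e_++\Oh(\eps^2),\qquad
V,V^a=\eps(\psi+\overline\psi)\varphi+\Oh(\eps^2)\qquad\text{in }\X^s,\label{size}\\
S(D)^{-1}r=\partial_xW+\Oh(\eps\eta)\qquad\text{in }H^s.\label{rW}
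\end{gather}
For $V^a$, the expansion \eqref{size} also holds in $\X^{s+1}$.

\begin{lemma}\label{Lerr}
There are symbols $p_0\in\Sigma^1$ and $p_1\in\Sigma^0$, with $p_0(0)=0$ and $p_0(-k_0)e_+=0$, such that in $H^s$
\begin{align}
\partial_tW-\Lambda W&=\eps\big(\psi p_0(D)W+\cc\big)+\Oh(\eps^2\eta),\label{Weq}\\
\partial_tr+v\partial_xr+\partial_xM(D)r&=\eps\big(\psi p_1(D)r+\cc\big)+\Oh(\eps^2\eta).\label{req}
\end{align}
\end{lemma}

\begin{proof}
Note that $\eps^{9/2}\le\eps^2\eta$. Applying Lemma \ref{Ltools}(ii) to $G$ in \eqref{Wdef} gives \eqref{Weq} with $p_0(k)=-ikg(k)$. Condition \eqref{null} says that $g(-k_0)e_+=0$.

By \eqref{transport} and Lemma \ref{Lapp} with index $s+1$, the left side of \eqref{req} equals
\[
N(V)-N(V^a)-r_2\,\partial_xV^a+\Oh(\eps^{9/2}),
\]
where $r_2$ is the second component of $r$. Apply Lemma \ref{Ltools}(ii) to $N$, and use that $\partial_xV^a=\eps(ik_0\psi\varphi+\cc)+\Oh(\eps^2)$ in $\X^s$.
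\end{proof}

\section{\textbf{The normal form transformation}}

\begin{lemma}\label{Lhom}
Let $p\in\Sigma^m$ be a $2\times2$ matrix symbol with
\begin{equation}\label{transp}
p(0)=0,\qquad p(-k_0)e_+=0.
\end{equation}
Then there is $b\in\Sigma^m$ such that
\begin{equation}\label{hom}
\Lambda(k+k_0)b(k)-b(k)\Lambda(k)+i\omega_0b(k)=p(k).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha,\beta\in\{+,-\}$ we must take $b_{\alpha\beta}=ip_{\alpha\beta}/\Omega_{\alpha\beta}$, where
\[
\Omega_{\alpha\beta}(k)=\alpha\,\omega(k+k_0)-\beta\,\omega(k)-\omega_0.
\]
Recall that $\omega$ is odd and $\omega'>0$. Thus $\Omega_{--}<0$, the only zero of $\Omega_{+-}$ is $k=0$, and the only zero of $\Omega_{-+}$ is $k=-k_0$. Both zeros are simple. Since $q$ decreases strictly on $[0,\infty)$, we have $\omega(k+\ell)<\omega(k)+\omega(\ell)$ for $k,\ell>0$. Hence $\Omega_{++}$ is positive on $(-k_0,0)$ and negative outside $[-k_0,0]$. Its zeros $0$ and $-k_0$ are simple, because its derivative there is $\pm(c_g-\sqrt2)$.

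By \eqref{transp}, $p_{\alpha\beta}$ vanishes at every zero of $\Omega_{\alpha\beta}$, so $b$ is smooth. Finally, $\Omega_{\alpha\beta}$ equals $(\alpha-\beta)k+\alpha k_0-\omega_0$ modulo $\Sigma^{-1}$, and $\omega_0>k_0$. So $1/\Omega_{\alpha\beta}$ satisfies the bounds of $\Sigma^0$ for large $|k|$.
\end{proof}

\begin{lemma}\label{Lnf}
Let $\D$ be either $\partial_t$ or $\partial_t+v\partial_x+\frac12\partial_xv$, and let $p\in\Sigma^m$ satisfy \eqref{transp}. Let $Y\in C_tL^2$ and $f\in C_tH^m$ be real and vanish at $t=0$, with $\|f\|_{H^m}\lesssim\eta$. Suppose that, with remainders measured in $L^2$,
\begin{align}
\D Y-\Lambda Y&=\eps\big(\psi p(D)f+\cc\big)+\Oh(\eps^2\eta),\label{H1}\\
\D a(D)f-a(D)\Lambda f&=\Oh(\eps\eta)\qquad\text{for each }a\in\Sigma^m.\label{H2}
\end{align}
Then
\[
\|Y(t)\|_{L^2}\lesssim\eps\eta(t)+\eps^2\int_0^t\eta(\tau)\,d\tau.
\]
\end{lemma}

\begin{proof}
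Take $b$ from Lemma \ref{Lhom} and put
\[
\widetilde Y=Y+\eps\big(\psi b(D)f+\cc\big)=Y+\Oh(\eps\eta)\quad\text{in }L^2.
\]
In $L^\infty$ we have $\partial_t\psi=-i\omega_0\psi+\Oh(\eps)$ and $v\partial_x\psi=\Oh(\eps)$. We use the product rule, then \eqref{H2} with $a=b$ and Lemma \ref{Ltools}(i) with $a=\Lambda$, and finally \eqref{hom}:
\begin{align*}
(\D-\Lambda)\big(\psi b(D)f\big)
&=-i\omega_0\psi b(D)f+\psi\,\D b(D)f-\Lambda\big(\psi b(D)f\big)+\Oh(\eps\eta)\\
&=\psi\big(-i\omega_0b(D)+b(D)\Lambda-\Lambda(D+k_0)b(D)\big)f+\Oh(\eps\eta)\\
&=-\psi p(D)f+\Oh(\eps\eta).
\end{align*}
Since $\D$ and $\Lambda$ are real operators, \eqref{H1} gives $(\D-\Lambda)\widetilde Y=\Oh(\eps^2\eta)$ in $L^2$. Both $\Lambda$ and $v\partial_x+\frac12\partial_xv$ are skew-symmetric on $L^2$, and $\widetilde Y(0)=0$. Hence $\|\widetilde Y(t)\|_{L^2}\lesssim\eps^2\int_0^t\eta$. This last step is justified for $\widetilde Y\in C_tL^2$ by Friedrichs mollifiers, which commute with $\Lambda$, since $v$ is Lipschitz in $x$.
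\end{proof}

\section{\textbf{The error estimates}}

\emph{The antiderivative.} Apply Lemma \ref{Lnf} with $\D=\partial_t$, $m=1$, $p=p_0$ and $Y=f=W$. Both \eqref{H1} and \eqref{H2} follow from \eqref{Weq}. Thus
\begin{equation}\label{low}
\|W(t)\|_{L^2}\lesssim\eps\eta(t)+\eps^2\int_0^t\eta.
\end{equation}

\emph{The highest derivatives.} Now take $\D=\partial_t+v\partial_x+\frac12\partial_xv$, $m=s$, and
\[
f=S(D)^{-1}r,\qquad Y=\mu(D)f,\qquad \mu(k)=(ik)^{s-2}(k_0^2-k^2).
\]
By \eqref{rW}, $\|f\|_{H^s}\lesssim\eta$. For $a\in\Sigma^s$ put $\tilde a=aS^{-1}\in\Sigma^s$. Then
\begin{equation}\label{comm}
\begin{split}
\D a(D)f-a(D)\Lambda f
={}&\tilde a(D)\big(\partial_tr+v\partial_xr+\partial_xM(D)r\big)\\
&+[v,\tilde a(D)]\partial_xr+\tfrac12(\partial_xv)\,\tilde a(D)r.
\end{split}
\end{equation}
By \eqref{req}, \eqref{size} and Lemma \ref{Ltools}(iii), each term on the right is $\Oh(\eps\eta)$ in $L^2$. This proves \eqref{H2}.

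To prove \eqref{H1}, take $a=\mu I$ in \eqref{comm}, so that $\tilde a(D)$ is a real operator. By \eqref{size} and Lemma \ref{Ltools}(iii), replacing $v$ by $\eps c(\psi+\overline\psi)$ in the last two terms costs $\Oh(\eps^2\eta)$. Then \eqref{req} and Lemma \ref{Ltools}(i) give \eqref{H1} with
\[
p(k)=\Big[\tilde a(k+k_0)p_1(k)+ick\big(\tilde a(k)-\tilde a(k+k_0)\big)+\tfrac i2ck_0\,\tilde a(k)\Big]S(k).
\]
This symbol lies in $\Sigma^s$, because $\tilde a(k)-\tilde a(k+k_0)$ lies in $\Sigma^{s-1}$. It vanishes at $k=0$ and $k=-k_0$, because $\mu$ vanishes at $0$ and $\pm k_0$. So Lemma \ref{Lnf} applies, and by \eqref{rW} we obtain
\begin{equation}\label{high}
\|\mu(D)\partial_xW(t)\|_{L^2}\lesssim\|Y(t)\|_{L^2}+\eps\eta(t)\lesssim\eps\eta(t)+\eps^2\int_0^t\eta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\langle k\rangle^{s+1}\lesssim1+|k\mu(k)|$, the estimates \eqref{low} and \eqref{high} give
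\[
\eta(t)\lesssim\eps^{5/2}+\eps\eta(t)+\eps^2\int_0^t\eta.
\]
For small $\eps$ we absorb the middle term. Gronwall's inequality then yields $\eta\le Ce^{CT_0}\eps^{5/2}$ on $[0,t_*]$, which is a strict improvement of \eqref{boot}. We also have $\|V\|_{H^s}\lesssim\eps^{1/2}$ on this interval, so the solution can be continued beyond $t_*$. Since $\eta$ is continuous and $\eta(0)=\eps^{5/2}$, the solution exists and satisfies \eqref{boot} on all of $[0,T_0/\eps^2]$.

It remains to return to $U$. By \eqref{close}, $u=\eps(\psi+\overline\psi)e_++\Oh(\eps^{3/2})$ in $H^s$. By \eqref{tame},
\[
\|U-S(D)u\|_{H^s}\lesssim\|u\|_{\X^s}\|u\|_{H^s}\lesssim\eps^{3/2}.
\]
Furthermore,
\[
\|S(D)(\psi e_+)-\psi\varphi\|_{H^s}\lesssim\|(k-k_0)\widehat\psi\|_{L^2}\lesssim\eps^{1/2}.
\]
The effect of the truncation is
\[
\|\psi-AE\|_{H^{s_A}}^2
\lesssim\eps^{-1}\int_{|\eps\xi|>k_0/2}\langle k_0+\eps\xi\rangle^{2s_A}|\widehat A(\xi,T)|^2\,d\xi
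\lesssim\eps^{2s_A-1}.
\]
As $s\ge s_A$, these bounds give $\|U-\eps\Psi_{NLS}\|_{H^{s_A}}\le C_2\eps^{3/2}$ on $[0,T_0/\eps^2]$.
\end{proof}

\end{document}
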